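\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\law}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\bff}{\bar f}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\proof}{\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\medskip}

\begin{document}

\title{Discrete normal approximation for Markov chains:\\
the exact order of the error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vector of the numbers of visits that a finite irreducible
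Markov chain pays to its states in $n$ steps. Let $H$ be the sum, over all
states, of the mean hitting times from equilibrium. We prove that the total
variation distance between this vector and a discrete normal vector is at
most $C\sqrt{(1+\beta)H/n}$, where $C$ is an absolute constant. The number
$\beta$ measures periodicity: it is finite whenever the normal limit is
non-degenerate, and at most~$1$ for lazy chains. Reversibility is not
assumed. For lazy chains and in continuous time, $\sqrt{H/n}$ is the exact
order of the error, from the worst starting state, once $n$ exceeds a
constant multiple of~$H$. Thus the approximation settles to a small accuracy
$\delta$ at a time of order $H/\delta^2$. Both bounds follow from an
Edgeworth expansion whose remainder is uniform over all chains.
\end{abstract}

\section{Introduction}

A central limit theorem for counts is most useful when it holds in total
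variation, since it then covers every event and passes to every function of
the counts. The model case is the multinomial distribution. The counts from
$n$ independent trials, with $K+1$ outcomes of comparable probabilities, are
within $O(K/\sqrt n)$ of a discretized normal vector; see Carter~(2002) and
Ouimet~(2021). Throughout, we write $\law(\cdot)$ for a distribution, and
use the total variation norm $\|p\|=\sum_m|p(m)|$.

Much less is known when the trials form a Markov chain. Kolmogorov~(1949)
proved a local limit theorem for the visit counts of a fixed finite chain.
Barbour \& Lindvall~(2006) considered a single sum of integer variables
whose distributions are governed by such a chain. Using Stein's method, they
showed that an aperiodicity condition places the sum within $O(n^{-1/2})$ of
a translated Poisson distribution. The hard step is to show that the
distribution of the sum is smooth. They do this by coupling, which leaves
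the constant dependent on the chain in a way that is difficult to evaluate.
Barbour, Luczak \& Xia~(2018) and Barbour \& Xia~(2019) extended the method
to vectors, and the second paper has the visit counts of a finite chain
among its examples. Its general bounds contain a logarithmic factor, the
fourth power of the dimension, and constants that depend on the condition
number of the covariance matrix. These results leave a basic question open:
for how long must a given chain be run before its counts are approximately
normal? We show that the answer is determined by hitting times.

Let $X=(X_k)_{k\ge0}$ be an irreducible Markov chain on $E=\{0,1,\ldots,K\}$,
$K\ge1$, with transition matrix $P$, stationary distribution $\mu$ and any
initial distribution. Set
\[
N_x:=\#\{0\le k<n:\,X_k=x\},\qquad N:=(N_x)_{x\in E},
\]
and let $\Sigma$ be the covariance matrix of the normal limit of
$n^{-1/2}(N-n\mu)$. If $\Sigma$ has the largest possible rank, $K$, we
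define the \emph{discrete normal} distribution $\Gamma_n$ on
$\{m\in\ZZ^E:\sum m_x=n\}$ by giving each point a probability proportional
to the density there of ${\cal N}(n\mu,n\Sigma)$. With
$\tau_x:=\min\{k\ge0:X_k=x\}$, and $\|\cdot\|_\mu$ the norm of $L^2(\mu)$,
define
\begin{equation}\label{Hbeta}
h_x:=\ex_\mu\tau_x,\qquad H:=\sum_{x\in E}h_x,\qquad
\beta:=\sup_{F\ \text{non-constant}}
\frac{\|F-PF\|_\mu^2}{\|F\|_\mu^2-\|PF\|_\mu^2}.
\end{equation}
We shall see that $\beta<\infty$ exactly when $\Sigma$ has rank $K$, and
that $\beta\le1$ if the chain is \emph{lazy}, meaning that $P_{xx}\ge1/2$
for all $x$. For a reversible chain with least eigenvalue $\lambda$, we have
$\beta=(1-\lambda)/(1+\lambda)$.

The letters $C$ and $c$ denote positive absolute constants, whose values may
change from line to line. Theorem~\ref{upper} states that every chain with
$\beta<\infty$ satisfies
\begin{equation}\label{intro-upper}
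\|\law(N)-\Gamma_n\|\le C\sqrt{(1+\beta)H/n}.
\end{equation}
Theorem~\ref{lower} states that every lazy chain satisfies
\begin{equation}\label{intro-lower}
\max_{a\in E}\|\law(N\,|\,X_0=a)-\Gamma_n\|\ge c\sqrt{H/n}
\qquad\text{for }n\ge CH.
\end{equation}
If $K$ exceeds an absolute constant, the lower bound holds for every initial
distribution, and cannot be improved by changing the mean or covariance of
the approximation. Informally, the counts fluctuate near $x$ with a variance
proportional to $N_x$. This variance has a relative error of order
$\sqrt{h_x/n}$, which a normal law cannot reproduce, and the squares of
these errors add up over the states.

The proof needs only an \emph{upper} bound for the point probabilities of
$N$. In Section~\ref{normal}, we show how a sufficiently accurate bound of
this kind yields an Edgeworth expansion in total variation, in any
dimension. Section~\ref{smooth} supplies the smoothness. In place of a
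coupling, we estimate a Fourier integral by removing the vertices of an
electrical network one at a time, and then bound the accumulated error by
$H$. The main theorems are proved in Section~\ref{main}. There we also treat
continuous time and translated Poisson approximation, compare our results
with earlier work, and give examples.

\section{Discrete normal approximation}\label{normal}

Let $\VV$ be a Euclidean space, with inner product $(\cdot,\cdot)$ and norm
$|\cdot|$; for tensors, $|\cdot|$ is the Hilbert--Schmidt norm. Let $G$ be a
standard normal vector in $\VV$, and write $\|\cdot\|_r$ for the $L^r$ norm
of a random variable. We use the following dimension-free facts
(Janson~1997, Chapters 3 and~5; Ledoux~2001, Chapter~2).

For polynomials $\Phi(G)$ of bounded degree, the norms $\|\cdot\|_r$,
$1\le r<\infty$, are equivalent, with constants depending only on $r$ and
the degree. By the Hermite expansion, also
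$\ex|\nabla^j\Phi(G)|^2\le C\ex\Phi(G)^2$. If $\pr(G\in B)\ge1/2$, then
\begin{equation}\label{conc}
\pr\{\operatorname{dist}(G,B)>s\}\le e^{-s^2/2},\qquad s>0.
\end{equation}
Finally, if $q$ is the square of a seminorm, then $q(u)\le|u|^2\ex q(G)$ by
Jensen's inequality, and hence $\|q(G)\|_4\le C\ex q(G)$ by~\eqref{conc}.

Let $\Lambda$ be a translate of a lattice $\Lambda_0$ of full rank in $\VV$.
We call $\Lambda$ \emph{$\delta$-fine} if $\Lambda_0$ has a fundamental
parallelepiped, centred at the origin, that lies in the ball of radius
$\delta$. Call this parallelepiped the cell. For $\xi\in\Lambda$, let
$g(\xi)$ be the density of $G$ at $\xi$ multiplied by the volume of the
cell, and set $\Gamma:=g/\sum_\Lambda g$. Let $[G]$ be the point of
$\Lambda$ for which $G-[G]$ lies in the cell, and set $\bar g:=\law([G])$.

Jensen's inequality on each cell gives $g\le e^{\delta^2/2}\bar g$. Writing
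$\Lambda=\Lambda_0+u$ with $|u|\le\delta$, and extending $g$ to $\VV$ by the
same formula, we also have
\[
\sum_\Lambda g=e^{-|u|^2/2}\sum_{\xi\in\Lambda_0}g(\xi)\cosh(\xi,u)
\ge e^{-\delta^2/2},
\]
since $\sum_{\Lambda_0}g\ge1$ by Poisson summation. Thus, for $\delta\le1$,
\begin{equation}\label{cells}
g\le e^{\delta^2/2}\bar g,\qquad \Gamma\le e^{\delta^2}\bar g,\qquad
\|\Gamma-\bar g\|\le C\delta^2.
\end{equation}
Taylor's formula and the facts above show that, if $\Phi$ is a polynomial of
degree at most $4$ and $q$ is the square of a seminorm, then
\begin{equation}\label{transfer}
\|\Phi([G])-\Phi(G)\|_4\le C\delta\|\Phi(G)\|_2,\qquad
\|q([G])\|_4\le C\ex q(G).
\end{equation}

The next lemma is the general tool. In it and in Lemma~\ref{distance},
constants marked with $A$ depend only on $A$.

\begin{lemma}\label{tool}
Let $A\ge1$, and let $\Lambda$ be $A\e$-fine. Let $q$ be the square of a
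seminorm, $Q$ a non-negative polynomial of degree at most $4$, $\Psi$ an odd
polynomial of degree at most $3$, and $p$ a probability distribution on
$\Lambda$. Suppose that
\begin{itemize}
\item[\rm(a)] $\ex q(G)+\ex Q(G)+\ex\Psi(G)^2\le A\e^2$;
\item[\rm(b)] for all $\xi,\xi'\in\VV$, we have
$|\nabla^2\Psi(\xi)|^2\le q(\xi)$ and
\[
Q(\xi)\le A\{Q(\xi')+(q(\xi)+q(\xi'))|\xi-\xi'|^2\};
\]
\item[\rm(c)] $p\{q>r\}\le Ar^{-2}\e^2$ for $0<r\le1/A$;
\item[\rm(d)] $p\le g\exp\{\Psi+A(q+Q+\e^2)\}$ at all points of $\Lambda$
where $q\le1/A$.
\end{itemize}
Then $\|p-\Gamma(1+\Psi)\|\le C_A\e^2$, provided that $\e\le c_A$.
\end{lemma}

\proof
Put $Y:=\Psi+A(q+Q+\e^2)+A^2\e^2/2$ and ${\cal G}:=\{\xi\in\VV:q(\xi)\le r\}$,
where $r\le1/A$ is chosen below. Then $p\le\bar ge^Y$ on
${\cal G}\cap\Lambda$. By (a) and~\eqref{transfer},
\begin{equation}\label{Ymom}
\|\Psi([G])\|_4\le C_A\e,\qquad \|(Y-\Psi)([G])\|_4\le C_A\e^2.
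\end{equation}

We also need an exponential moment. Let $B$ be the set of points of
${\cal G}$ at which $|\Psi|$, $|\nabla\Psi|$ and $Q$ are all at most $1$.
By (a), $\pr(G\in B)\ge1/2$ if $\e$ is small enough in terms of $A$ and $r$.
Let $\xi\in{\cal G}$ be at distance $d$ from $B$. Since ${\cal G}$ is
convex, (b) gives
\[
\Psi(\xi)\le1+d+\tfrac12\sqrt r\,d^2,\qquad Q(\xi)\le A(1+2rd^2).
\]
We can therefore fix $r$, depending only on $A$, so that
$2Y(\xi)\le C_A+d^2/16$. Since $|[G]-G|\le1$, it follows from~\eqref{conc}
that $\sum_{\cal G}\bar ge^{2Y_+}\le C_A$.

Now use $e^y\le1+y+y^2e^{y_+}$, the Cauchy--Schwarz inequality
and~\eqref{Ymom} to obtain
\[
\sum_{\cal G}\{p-\bar g(1+\Psi)\}_+
\le\sum_{\cal G}\bar g\,\{Y-\Psi+Y^2e^{Y_+}\}\le C_A\e^2.
\]
The corresponding sum outside ${\cal G}$ is at most
$p\{q>r\}+\sum\bar g\Psi^2\le C_A\e^2$. The total mass of
$p-\bar g(1+\Psi)$ is $-\ex\Psi([G])$. This is at most $C_A\e^2$ in modulus
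by~\eqref{transfer}, because $\ex\Psi(G)=0$. Hence
$\|p-\bar g(1+\Psi)\|\le C_A\e^2$. Finally, \eqref{cells} allows us to
replace $\bar g$ by $\Gamma$, since
\[
\|(\Gamma-\bar g)\Psi\|^2\le\|\Gamma-\bar g\|\sum(\Gamma+\bar g)\Psi^2
\le C_A\e^4.
\]
\ep

\begin{lemma}\label{distance}
Let $\Lambda$ be $A\e$-fine, with $\e\le c_A$. Let $\Psi$ be a polynomial of
degree at most $3$ such that $\ex\Psi(G)^2\le A\e^2$ and
$\|p-\Gamma(1+\Psi)\|\le A\e^2$. Then $\|p-\Gamma\|\le C_A\e$, and, for
every polynomial $\Phi$ of degree at most $2$,
\[
\|p-\Gamma e^\Phi\|\ge c\min\{1,\|(\Psi-\Phi)(G)\|_2\}-C_A\e^2.
\]
\end{lemma}

\proof
The upper bound follows from \eqref{cells} and~\eqref{transfer}. For all
real $x$ and $y$,
\[
\min\{1,|e^x-1-y|\}\ge c\min\{1,|x-y|\}-Cy^2;
\]
this is trivial for $|y|>1/2$, and otherwise follows from
$|e^y-1-y|\le y^2$. Hence, using~\eqref{cells},
\[
\|p-\Gamma e^\Phi\|\ge c\,\ex\min\{1,|(\Psi-\Phi)([G])|\}-C_A\e^2.
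\]
By~\eqref{transfer}, the $L^2$ and $L^4$ norms of $(\Psi-\Phi)([G])$ are
both within absolute factors of $\|(\Psi-\Phi)(G)\|_2$. The Paley--Zygmund
inequality completes the proof.
\ep

\section{The smoothness of the counts}\label{smooth}

We begin with electrical networks; see Lyons \& Peres~(2016, Chapters 2
and~4) for the standard facts recalled here. A network is a family of
symmetric weights $w_{yz}\ge0$, $y\ne z$, whose support is a connected graph
on $E$. Its energy and effective resistances are
\[
D_w(F):=\sum_{y<z}w_{yz}(F(y)-F(z))^2,\qquad
R_{yz}:=\sup_{D_w(F)\le1}(F(y)-F(z))^2,
\]
and $R$ is a metric. Let $\Delta(w)$ be the sum, over spanning trees, of the
products of their weights; it equals the determinant of the reduced
Laplacian. If a spanning tree is chosen with probability proportional to
this product, then it contains the edge $yz$ with probability
$w_{yz}R_{yz}$. This formula of Kirchhoff also holds when there are parallel
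edges.

To \emph{eliminate} a vertex $x$, set $w_x:=\sum_yw_{xy}$, delete $x$, and
add $w_{xy}w_{xz}/w_x$ to each remaining weight $w_{yz}$. This preserves the
remaining resistances, and divides $\Delta(w)$ by $w_x$. Define
\[
T(w):=\min\sum_{k=1}^KR_{x_{k-1}x_k},
\]
where the minimum is over all orderings $x_0,\ldots,x_K$ of $E$. Take an
optimal ordering, eliminate $x_K,\ldots,x_1$ in turn, and let $W_k$ be the
total weight at $x_k$ when it is eliminated. Testing with the indicator of
$x_k$ shows that $R_{x_{k-1}x_k}\ge1/W_k$. Hence
\begin{equation}\label{pivots}
\prod_{k=1}^KW_k=\Delta(w),\qquad\sum_{k=1}^KW_k^{-1}\le T(w).
\end{equation}

A single resistance can be much larger than the reciprocal of the
corresponding minimum cut. The next lemma shows that this loss disappears in
$T(w)$, and it is this that lets us dispense with reversibility. Write
$\cut(x,o):=\min\{D_w(1_B):x\in B,\ o\notin B\}$.

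\begin{lemma}\label{network}
For every network and every $o\in E$,
\[
\sum_{y<z}w_{yz}R_{yz}^2\le2T(w),\qquad
T(w)\le32\sum_{x\ne o}\frac1{\cut(x,o)}.
\]
\end{lemma}

\proof
Let $w'$ result from eliminating $x$, and put $p_y:=w_{xy}/w_x$. Then
\[
D_w(F)=D_{w'}(F)+w_x\Bigl\{F(x)-\sum_yp_yF(y)\Bigr\}^2.
\]
Let $d_y$ be the functional $F\mapsto F(y)-\sum_zp_zF(z)$, with the
Euclidean norm dual to $D_{w'}$. Then $\sum p_yd_y=0$,
$R_{yz}=|d_y-d_z|^2$ and $R_{xy}=|d_y|^2+1/w_x$. Put
$M_j:=\sum p_y|d_y|^j$. The deleted edges contribute $w_xM_4+2M_2+1/w_x$ to
$\sum wR^2$, whereas the added weights contribute
\[
\tfrac12w_x\sum_{y,z}p_yp_z|d_y-d_z|^4\ge w_x(M_4+M_2^2).
\]
So the sum decreases by at most $2M_2-w_xM_2^2+1/w_x\le2/w_x$. The first
inequality now follows from~\eqref{pivots}.

Let $S$ be the length of a minimal spanning tree for the metric $R$. A walk
around this tree gives $T(w)\le2S$. Join $y$ and $z$ whenever $R_{yz}\le r$,
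and let $n(r)$ be the number of resulting components that do not contain
$o$; then $S=\int_0^\infty n(r)\,dr$. Each such component either contains a
vertex with $\cut(x,o)<8/r$, or is left by edges of total weight at least
$8/r$. All the edges leaving it have $R_{yz}>r$. Hence
\[
n(r)\le\#\{x\ne o:\cut(x,o)<8/r\}+\frac r4\sum_{y<z:\,R_{yz}>r}w_{yz}.
\]
Integrating, and using $\sum wR^2\le2T(w)\le4S$, we obtain
\[
S\le8\sum_{x\ne o}\frac1{\cut(x,o)}+\frac S2,
\]
which proves the second inequality.
\ep

\begin{lemma}\label{torus}
For every network, and with $\theta_0:=0$,
\[
Z(w):=\int_{[0,2\pi)^K}
\exp\Bigl\{-\sum_{y<z}w_{yz}(1-\cos(\theta_y-\theta_z))\Bigr\}
\frac{d\theta}{(2\pi)^K}
\le\frac{e^{CT(w)}}{\sqrt{(2\pi)^K\Delta(w)}}.
\]
\end{lemma}

\proof
By rotation invariance, it does not matter which angle is held at $0$.
Averaging the factors that involve $\theta_x$ over that angle gives
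$e^{-W}I_0(r)$, where $I_0$ is the modified Bessel function, $W:=w_x$ and
$r:=|\sum_yw_{xy}e^{{\rm i}\theta_y}|\le W$. Note that
\[
\frac{W^2-r^2}{2W}=\sum_{y<z}\frac{w_{xy}w_{xz}}{w_x}
(1-\cos(\theta_y-\theta_z)).
\]
We claim that
\begin{equation}\label{bessel}
e^{-W}I_0(r)\le(2\pi W)^{-1/2}\exp\Bigl\{\frac CW-\frac{W^2-r^2}{2W}\Bigr\}.
\end{equation}
Equivalently, $\sqrt{2\pi W}\,e^{-r}I_0(r)e^{-(W-r)^2/(2W)}\le e^{C/W}$. For
$r\le W/2$, the left side is at most $\sqrt{2\pi W}e^{-W/8}$, which
suffices. For $r>W/2$, use $\sqrt{2\pi r}\,e^{-r}I_0(r)\le e^{C/r}$ and
$\sqrt{W/r}\le e^{(W-r)/W}$, together with
$(W-r)/W-(W-r)^2/(2W)\le1/(2W)$. This proves~\eqref{bessel}.

Thus eliminating $x$ from the network costs a factor of at most
$e^{C/w_x}(2\pi w_x)^{-1/2}$ in $Z$. Iterate, and apply~\eqref{pivots}.
\ep

For an irreducible stochastic matrix $P'$, let $\Theta(P')$ be the
determinant of $I-P'$ acting on functions modulo constants. Let $\mu'$ be
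the stationary distribution of $P'$. By the matrix-tree theorem, the
products of transition probabilities over the spanning trees directed
towards $z$ add up to $\mu'_z\Theta(P')$.

The next lemma uses the last exit decomposition behind the BEST theorem and
the formula of Whittle~(1955). In continuous time, Brydges, van der Hofstad
\& K\"onig~(2007) expressed the density of the local times as an integral
over a torus, and derived upper bounds from it; see also Huang, Kious,
Sidoravicius \& Tarr\`es~(2018).

\begin{lemma}\label{point}
Let $m_x$, $x\in E$, be positive integers with sum $n$, and suppose that
$w'_{yz}:=\sum_x(m_x-1)P'_{xy}P'_{xz}$ is a network. Then a chain with
transition matrix $P'$ satisfies, for all $a,z\in E$,
\[
\pr_a(N=m,\ X_n=z)\le
\frac{\mu'_z\,\Theta(P')\,e^{CT(w')}}{\sqrt{(2\pi)^K\Delta(w')}}.
\]
\end{lemma}

\proof
Construct the chain from independent variables $J_{x,j}$ with distributions
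$P'_{x\,\cdot}$, by sending the $j$-th step from $x$ to $J_{x,j}$. The event
in question implies two conditions. First, the edges $x\to J_{x,m_x}$,
$x\ne z$, form a spanning tree directed towards $z$; this has probability
$\mu'_z\Theta(P')$. Secondly,
\[
\sum_x\sum_{j\le m_x}1_{J_{x,j}}=m-1_a+1_z.
\]
Given all the $J_{x,m_x}$, the second condition prescribes the value of
$\sum_x\sum_{j<m_x}1_{J_{x,j}}$. By Fourier inversion, its conditional
probability is at most $Z(w')$, because $|u|\le e^{(|u|^2-1)/2}$ gives
\[
\Bigl|\sum_yP'_{xy}e^{{\rm i}\theta_y}\Bigr|\le
\exp\Bigl\{-\sum_{y<y'}P'_{xy}P'_{xy'}(1-\cos(\theta_y-\theta_{y'}))\Bigr\}.
\]
Now apply Lemma~\ref{torus}.
\ep

We return to the chain $X$, and relate these quantities to its hitting
times. From now on, $\VV$ is the space of real functions on $E$ modulo
constants, with
\[
(F,F'):=\langle F,F'\rangle_\mu-\langle PF,PF'\rangle_\mu.
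\]
By~\eqref{Hbeta}, this is an inner product exactly when $\beta<\infty$,
which we assume. We have $|F|^2=D_w(F)$ for the network
$w_{yz}:=\sum_x\mu_xP_{xy}P_{xz}$, and $R$ and $T:=T(w)$ henceforth refer to
this network. Note that
\begin{equation}\label{osc}
\osc(F)^2:=(\max F-\min F)^2\le T|F|^2.
\end{equation}
Set $\EE(F):=\langle F,F-PF\rangle_\mu$. Since
$2\EE(F)=|F|^2+\|F-PF\|_\mu^2$, we have
\begin{equation}\label{forms}
|F|^2\le2\EE(F)\le(1+\beta)|F|^2.
\end{equation}

Put $\nu_{xy}:=\mu_xP_{xy}$, and define $b_{xy}\in\VV$ by
$(b_{xy},F)=F(y)-PF(x)$. Then $\sum_yP_{xy}b_{xy}=0$ and
$\sum\nu_{xy}(b_{xy},F)^2=|F|^2$. By duality, it follows that
\begin{equation}\label{frame}
\Bigl|\sum_{x,y}\nu_{xy}\,A_{xy}\otimes b_{xy}\Bigr|^2
\le\sum_{x,y}\nu_{xy}|A_{xy}|^2
\end{equation}
for any scalars $A_{xy}$, and therefore for any tensors of a common order.
Write
\[
\alpha_{xy}:=|b_{xy}|^2,\qquad \ell_x:=\sum_y\nu_{xy}\alpha_{xy},\qquad
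\rho_{xy}:=\sum_zP_{xz}R_{yz}.
\]
Then $\sum\ell_x=K$. Since $R_{yz}=|b_{xy}-b_{xz}|^2$, we also have
\begin{equation}\label{rho}
\rho_{xy}=\alpha_{xy}+\ell_x/\mu_x,\qquad
\ell_x=\mu_x\sum_{y<z}P_{xy}P_{xz}R_{yz}.
\end{equation}

Next, define $\eta_x\in\VV$ by $\eta_x(y):=-\ex_y\tau_x$, and let
$t_{xy}:=\ex_x\tau_y+\ex_y\tau_x$ be the commute time, which is a metric.
Conditioning on the first step gives $(I-P)\eta_x=1_x/\mu_x-1$. Hence
$\EE(\eta_x)=h_x$ and $\EE(\eta_x-\eta_y)=t_{xy}$, and so
\begin{equation}\label{commute}
|\eta_x|^2\le2h_x,\qquad t_{xy}\le2(h_x+h_y),\qquad h_x\le2h_y+2t_{xy}.
\end{equation}
If $x\in B$ and $y\notin B$, every journey from $x$ to $y$ and back contains
a step from $B$ to its complement. Comparing long run frequencies, we obtain
\begin{equation}\label{flux}
1/t_{xy}\le\EE(1_B);\qquad\text{in particular,}\qquad
1/t_{xy}\le\mu_x(1-P_{xx}).
\end{equation}
Finally, define the symmetric tensor
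\[
\kappa:=\sum_{x,y}\nu_{xy}\{b_{xy}\otimes b_{xy}\otimes b_{xy}
+\eta_x\otimes b_{xy}\otimes b_{xy}+b_{xy}\otimes\eta_x\otimes b_{xy}
+b_{xy}\otimes b_{xy}\otimes\eta_x\},
\]
which plays the part of the third cumulant. Let $\kappa_o$ be defined in the
same way, with $\eta_x-\eta_o$ in place of $\eta_x$, and put
$H_o:=\sum_xt_{xo}$.

\begin{lemma}\label{sizes}
For every $o\in E$, we have $|\kappa_o|^2\le C(1+\beta)H_o$. Furthermore,
$\sum1/\mu_x\le8H$, and
\[
T+\sum_{x,y}\nu_{xy}\rho_{xy}^2+\sum_x\ell_x(h_x+1/\mu_x)+|\kappa|^2
\le C(1+\beta)H.
\]
\end{lemma}

\proof
By \eqref{forms} and~\eqref{flux}, $1/\cut(x,o)\le\frac12(1+\beta)t_{xo}$.
So Lemma~\ref{network} and Jensen's inequality give
\begin{equation}\label{Tbd}
T\le16(1+\beta)H_o,\qquad
\sum\nu_{xy}\rho_{xy}^2\le2\sum_{y<z}w_{yz}R_{yz}^2\le4T.
\end{equation}
From~\eqref{flux}, also $\sum1/\mu_x\le2H_o$.

For $x\ne y$, take $F=\eta_x-\eta_y$. Then
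\[
t_{xy}=F(x)-F(y)=1/\mu_x-(b_{xy},F)\le1/\mu_x+\sqrt{2\alpha_{xy}t_{xy}},
\]
whence $t_{xy}\le2/\mu_x+2\rho_{xy}$. Combine~\eqref{rho} with the
inequality $t_{xo}\le\min(t_{yo},t_{zo})+t_{xy}+t_{xz}$, to get
\[
\sum_x\ell_xt_{xo}\le\sum_{y<z}w_{yz}R_{yz}\min(t_{yo},t_{zo})
+\sum_{x,y}\nu_{xy}\rho_{xy}t_{xy}.
\]
By Kirchhoff's formula, the first sum is the mean of a sum over the edges of
a random spanning tree. Charging each edge to its endpoint farther from $o$
in the tree shows that this is at most $H_o$. The second sum is at most
$\sum1/\mu_x+3\sum\nu_{xy}\rho_{xy}^2$. Thus
$\sum\ell_xt_{xo}\le C(1+\beta)H_o$, and~\eqref{frame} yields
\[
|\kappa_o|\le\Bigl(\sum\nu_{xy}\alpha_{xy}^2\Bigr)^{1/2}
+3\Bigl(2\sum\ell_xt_{xo}\Bigr)^{1/2}\le C\sqrt{(1+\beta)H_o}.
\]

Now choose $o$ to minimize $h_o$. By~\eqref{commute}, $H_o\le4H$ and
\[
\sum\ell_xh_x\le2Kh_o+2\sum\ell_xt_{xo}\le C(1+\beta)H.
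\]
The bound on $|\kappa|$ follows as for $\kappa_o$, with $h_x$ in place of
$t_{xo}$. Lastly, \eqref{rho} gives
$2\sum\ell_x/\mu_x\le\sum1/\mu_x+\sum\nu_{xy}\rho_{xy}^2$.
\ep

\section{Main theorems}\label{main}

We first place the counts in the setting of Section~\ref{normal}. Put
\[
\e:=\sqrt{(1+\beta)H/n}.
\]
For real $m$ with $\sum m_x=n$, let $\xi(m):=n^{-1/2}\sum_xm_xb_{xx}$. Given
any $\xi\in\VV$, we write
\[
f:=\xi/\sqrt n,\qquad\phi_x:=(f,\eta_x),\qquad\bff_{xy}:=(f,b_{xy}),\qquad
v_x:=\sum_yP_{xy}\bff_{xy}^2.
\]
If $\xi=\xi(m)$, then $m_x=n\mu_x(1+\phi_x)$, so that $m\mapsto\xi(m)$ is an
affine bijection onto $\VV$. For any integer $j\ge0$,
\begin{equation}\label{mart}
\sum_{k<j}(b_{X_kX_k},F)=\sum_{k<j}(b_{X_kX_{k+1}},F)+F(X_0)-F(X_j),
\end{equation}
and the sum on the right is a martingale whose asymptotic variance per step
is $|F|^2$. Hence $\xi(N)$ is asymptotically standard normal, and
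$\Sigma_{xy}=\mu_x\mu_y(\eta_x,\eta_y)$. This formula for $\Sigma$ does not
require $\beta<\infty$, and shows that $\beta<\infty$ exactly when $\Sigma$
has rank~$K$.

Let $\Lambda$ be the image of the integer vectors with sum $n$, so that
$\Gamma_n$ corresponds to $\Gamma$. On vectors $U$ with zero sum, the map
$U\mapsto U(I-P)$ has determinant $\Theta(P)$. The elements of $\VV$ that
represent the functionals $F\mapsto F(x)-F(0)$, $1\le x\le K$, have the
inverse of the reduced Laplacian as their Gram matrix. It follows that
\begin{equation}\label{gformula}
g(\xi)=\frac{\Theta(P)}{\sqrt{(2\pi)^K\Delta(nw)}}\,e^{-|\xi|^2/2}.
\end{equation}
The definition of $\beta$ and Lemma~\ref{sizes} give
\begin{equation}\label{fine}
n^{-1}\Bigl|\sum U_xb_{xx}\Bigr|^2\le n^{-1}\beta\sum U_x^2/\mu_x
\le8\e^2\max_xU_x^2.
\end{equation}
Using the basis $1_x-1_{x-1}$, $1\le x\le K$, we see that $\Lambda$ is
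$3\e$-fine.

Define $u\in\VV$ by $(u,F)=\ex F(X_0)-\mu(F)$, and set
\begin{equation}\label{Psi}
\Psi(\xi):=n^{-1/2}\bigl\{\tfrac16\kappa(\xi,\xi,\xi)
-\tfrac12\tr\kappa(\xi,\cdot,\cdot)+(u,\xi)\bigr\}.
\end{equation}
The first two terms together form a Hermite polynomial of degree three, and
$|u|^2\le T$ by~\eqref{osc}. Hence
\begin{equation}\label{Psinorm}
\ex\Psi(G)^2=n^{-1}(|\kappa|^2/6+|u|^2)\le C\e^2.
\end{equation}
The remainders will be measured by
\begin{align*}
q(\xi)&:=\osc(f)^2+\sum_x(1+\ell_x)\phi_x^2
+\sum_{x,y}\nu_{xy}(h_x+\alpha_{xy})(\bff_{xy}^2+v_x)
+|\kappa(f,\cdot,\cdot)|^2,\\
Q(\xi)&:=n\sum_{x,y}\nu_{xy}(\phi_x^2+\bff_{xy}^2)\bff_{xy}^2.
\end{align*}

\begin{lemma}\label{local}
Suppose that $X_0=a$ and $\e\le c$. If $\xi=\xi(m)\in\Lambda$ and
$q(\xi)\le c$, then
\[
\pr(N=m)\le g(\xi)\exp\{\Psi(\xi)+C(q(\xi)+Q(\xi)+\e^2)\}.
\]
\end{lemma}

\proof
The numbers $|\bff_{xy}|$, $|\phi_x|$ and $1/(n\mu_x)$ are all small, so
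that $m_x\ge2$ for every $x$. Put
$\lambda_x:=\log\sum_yP_{xy}e^{\bff_{xy}}$, and tilt the chain by setting
\[
P'_{xy}:=P_{xy}e^{\bff_{xy}-\lambda_x}=:P_{xy}(1+\theta_{xy}).
\]
Taylor's formula gives
\begin{equation}\label{theta}
0\le\lambda_x\le Cv_x,\qquad
|\theta_{xy}-\bff_{xy}|\le C(\bff_{xy}^2+v_x),\qquad
\sum_yP_{xy}\theta_{xy}^2\le Cv_x.
\end{equation}
By~\eqref{mart}, a path from $a$ to $z$ with counts $m$ has likelihood ratio
\[
\exp\Bigl\{-|\xi|^2+\sum m_x\lambda_x+f(a)-f(z)\Bigr\}
\]
under $P$ with respect to $P'$. The network $w'$ of Lemma~\ref{point} is
\[
w'_{yz}=n\sum_x\mu_xP_{xy}P_{xz}e^{\gamma_{xyz}},\qquad
\gamma_{xyz}:=\log\Bigl(1+\phi_x-\frac1{n\mu_x}\Bigr)
+\bff_{xy}+\bff_{xz}-2\lambda_x.
\]
Since $|\gamma_{xyz}|\le1$, we have $T(w')\le eT/n\le C\e^2$. Thus
Lemma~\ref{point} and~\eqref{gformula} give
\[
\log\frac{\pr(N=m)}{g(\xi)}\le I_1+I_2+I_3+I_4+C\e^2,
\]
where
\begin{align*}
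I_1&:=\sum m_x\lambda_x-\tfrac12|\xi|^2,&
I_2&:=\log\{\Theta(P')/\Theta(P)\},\\
I_3&:=\log\sum_z\mu'_ze^{f(a)-f(z)},&
I_4&:=\tfrac12\log\{\Delta(nw)/\Delta(w')\}.
\end{align*}
We bound these in turn.

For $I_1$, expand
$\lambda_x=\sum_yP_{xy}\{\frac12\bff_{xy}^2+\frac16\bff_{xy}^3
+O(\bff_{xy}^4)\}$ and use $m_x=n\mu_x(1+\phi_x)$. This gives
\begin{equation}\label{I1}
I_1=n\sum\nu_{xy}\bigl(\tfrac12\phi_x\bff_{xy}^2+\tfrac16\bff_{xy}^3\bigr)
+O(Q)=\tfrac n6\kappa(f,f,f)+O(Q).
\end{equation}

For $I_2$, write $I-P'=(I-P)(I-M)$ on $\VV$. Since
$(I-P)^{-1}F=\sum\mu_xF(x)\eta_x$ and $\sum_yP_{xy}\theta_{xy}=0$, we have
\[
MF=\sum_{x,y}\nu_{xy}\theta_{xy}(b_{xy},F)\,\eta_x.
\]
By \eqref{frame} and~\eqref{theta}, $|M|^2\le C\sum\mu_xh_xv_x\le Cq$.
Applying $\log\det A\le\tr(A-I)$ to $A=(I-M)^*(I-M)$ shows that
$I_2\le-\tr M+\frac12|M|^2$. As
$|(\eta_x,b_{xy})|\le h_x+\alpha_{xy}$, it follows from~\eqref{theta} that
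\begin{equation}\label{I2}
I_2\le-\sum\nu_{xy}\bff_{xy}(\eta_x,b_{xy})+Cq.
\end{equation}

For $I_3$, put $\psi_z:=\mu'_z/\mu_z-1$. Then
\[
\psi_z=\mu'((I-P)\eta_z)=\mu'((P'-P)\eta_z)=(\omega,\eta_z),\qquad
\omega:=\sum\nu_{xy}(1+\psi_x)\theta_{xy}b_{xy}.
\]
Since $f=\sum\nu_{xy}\bff_{xy}b_{xy}$ and $\psi_x=\phi_x+(\omega-f,\eta_x)$,
we obtain
\[
\omega-f=\sum\nu_{xy}(\theta_{xy}-\bff_{xy}+\phi_x\theta_{xy})b_{xy}
+M^*(\omega-f).
\]
By \eqref{frame} and~\eqref{theta}, the sum on the right has squared norm at
most $CQ/n$. Also $|M|\le1/2$. Hence $|\omega-f|^2\le CQ/n$, and
$|\psi_z|\le|\phi_z|+C\sqrt{h_zQ/n}\le C\sqrt{q+Q}$. Therefore
\begin{equation}\label{I3}
I_3\le f(a)-\mu'(f)+\osc(f)^2\le f(a)-\mu(f)+C(q+Q).
\end{equation}

For $I_4$, split each edge $yz$ into parallel edges with weights
$\mu_xP_{xy}P_{xz}$, $x\in E$. Then $\Delta(w')/\Delta(nw)$ is the mean of
$\exp\{\sum\gamma_{xyz}\}$, the sum being over the edges of a random
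spanning tree. Jensen's inequality, Kirchhoff's formula and~\eqref{rho} give
\begin{align*}
-2I_4&\ge\sum_x\mu_x\sum_{y<z}P_{xy}P_{xz}R_{yz}\gamma_{xyz}\\
&\ge\sum\ell_x\phi_x+\sum\nu_{xy}\alpha_{xy}\bff_{xy}
-C\sum\ell_x\{\phi_x^2+v_x+1/(n\mu_x)\}.
\end{align*}
So, by Lemma~\ref{sizes},
\begin{equation}\label{I4}
I_4\le-\tfrac12\sum\nu_{xy}\alpha_{xy}(\phi_x+\bff_{xy})+C(q+\e^2).
\end{equation}
It remains to add \eqref{I1}--\eqref{I4}, noting that
\[
\tr\kappa(f,\cdot,\cdot)=\sum\nu_{xy}\{\alpha_{xy}(\phi_x+\bff_{xy})
+2\bff_{xy}(\eta_x,b_{xy})\}.
\]
\ep

\begin{theorem}\label{upper}
Let $X$ be any finite irreducible Markov chain with $\beta<\infty$. For
every initial distribution and every $n\ge1$,
\[
\|\law(N)-\Gamma_n\|\le C\sqrt{(1+\beta)H/n}.
\]
If $n\ge C(1+\beta)H$, then, with $\Psi$ as in~\eqref{Psi},
\begin{equation}\label{edgeworth}
\sum_m\bigl|\pr(N=m)-\Gamma_n\{m\}(1+\Psi(\xi(m)))\bigr|
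\le C(1+\beta)H/n.
\end{equation}
\end{theorem}

\proof
We may assume that $\e\le c$, since the first bound is otherwise trivial,
and it then follows from~\eqref{edgeworth} by Lemma~\ref{distance}. Both
$\law(N)$ and $\Psi$ are affine in the initial distribution, so we may take
$X_0=a$. We check the conditions of Lemma~\ref{tool} for $p=\law(\xi(N))$,
with $A$ an absolute constant. Condition~(d) is Lemma~\ref{local}.

We need a maximal inequality (Billingsley~1968, Theorem~12.2): if
$\ex(S_j-S_i)^4\le(\sum_{i<k\le j}r_k)^2$ for all $i<j$, then
$\pr(\max_k|S_k-S_0|>s)\le Cs^{-4}(\sum r_k)^2$. Apply it along an ordering
that attains $T$. It shows that any random element $\tilde\xi$ of $\VV$ with
\begin{equation}\label{fourth}
\ex(\tilde\xi,F)^4\le C|F|^4\qquad\text{for all }F\in\VV
\end{equation}
satisfies $\pr\{\osc(\tilde\xi)>s\}\le CT^2/s^4$. In particular,
$\ex\osc(G)^2\le CT$.

For $\xi=G$, the variables $\phi_x$ and $\bff_{xy}$ are centred normal, with
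variances at most $2h_x/n$ and $\alpha_{xy}/n$, and
$\ex v_x=\ell_x/(n\mu_x)$. Hence, by~\eqref{rho},
\[
\ex q(G)+\ex Q(G)\le\frac Cn\Bigl\{T+H+\sum\ell_xh_x
+\sum\nu_{xy}\rho_{xy}^2+|\kappa|^2\Bigr\}\le C\e^2.
\]
With~\eqref{Psinorm}, this proves~(a).

For (b), note that $\nabla^2\Psi(\xi)=\kappa(f,\cdot,\cdot)$. Mark the
quantities belonging to $\xi'$ with one prime, and those belonging to
$\xi-\xi'$ with two. Omitting subscripts, we have
\[
\bff^4\le8(\bff')^4+8(\bff'')^4,\qquad
\phi^2\bff^2\le4(\phi'\bff')^2+4(\phi''\bff')^2+2(\phi\bff'')^2.
\]
Here $\phi^2+(\bff'')^2\le3(q(\xi)+q(\xi'))$,
$n\sum\nu_{xy}(\bff''_{xy})^2=|\xi-\xi'|^2$ and
$n(\phi_x'')^2\le2h_x|\xi-\xi'|^2$. Summation gives the required inequality
for $Q$.

For (c), let $\sigma$ be the first $k<n$ for which
$\#\{j\le k:X_j=x\}>2n\mu_x$ for some $x$, with $\sigma:=n$ if there is no
such $k$. Put $\tilde\xi:=n^{-1/2}\sum_{k<\sigma}b_{X_kX_k}$. Stopped at
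$\sigma$, the martingale in~\eqref{mart} has predictable quadratic variation
at most $2n|F|^2$. Its increments are bounded by $\osc(F)\le\sqrt n\,|F|$,
as is the boundary term. Burkholder's inequality (1973, Theorem~21.1) bounds
the fourth moment of a martingale by a constant times the sum of the second
moment of its predictable variation and the fourth moment of its largest
increment. So \eqref{fourth} holds.

Now $q-\osc(f)^2$ is a sum of squares of linear functionals. Its mean at
$\tilde\xi$ is therefore at most $C\ex q(G)$. Combined with the maximal
inequality, this gives $\pr\{q(\tilde\xi)>r\}\le Cr^{-2}\e^2$ for $r\le1$.
If $\sigma=n$, then $\tilde\xi=\xi(N)$. If $\sigma<n$, then some $x$ has
$(\tilde\xi,\eta_x)/\sqrt n\ge1-1/(n\mu_x)\ge1/2$, so that
$q(\tilde\xi)\ge1/4$. Thus
$\pr\{q(\xi(N))>r\}\le\pr\{q(\tilde\xi)>r\}$ for $r<1/4$, which proves~(c).
\ep

To see that the bound cannot be improved, we must rule out cancellation in
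$\kappa$. Suppose that $X$ is lazy, and put $s_x:=1-P_{xx}\le1/2$. Since
$\sum_yP_{xy}b_{xy}=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{lazy}
(b_{xx},F)^2\le\frac{s_x}{1-s_x}\sum_yP_{xy}(b_{xy},F)^2.
\end{equation}
In particular, $\beta\le1$.

\begin{lemma}\label{skew}
There is an absolute constant $K_0$ such that $|\kappa|^2\ge cH$ for every
lazy chain with $K\ge K_0$.
\end{lemma}

\proof
We have $\alpha_{xx}\ge(b_{xx},1_x)^2/|1_x|^2\ge s_x/(2\mu_x)$,
by~\eqref{forms}. So \eqref{lazy} implies that
$\sum_x(b_{xx},F)^2/\alpha_{xx}\le4|F|^2$. Define $\chi_x\in\VV$ by
\[
(\chi_x,F):=\alpha_{xx}^{-1}\{\kappa(F,b_{xx},b_{xx})+2(F,b_{xx})\}.
\]
Applying the last inequality in the third argument of $\kappa$, we find that
\[
\sum_x|\chi_x|^2\le8|\kappa|^2+16\sum_x\mu_x/s_x.
\]
For each $x$, there is a state $y\ne x$ with $h_y\le H/K$. We have
$\mu_x/s_x\le\mu_x\ex_x\tau_y\le h_y$, and
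$1/(\mu_xs_x)\le t_{xy}\le2H$ by \eqref{flux} and~\eqref{commute}. Taking
the geometric mean of these bounds gives $\mu_x/s_x\le2\mu_xH/\sqrt K$, and
hence
\begin{equation}\label{chi-upper}
\sum_x|\chi_x|^2\le8|\kappa|^2+32H/\sqrt K.
\end{equation}

The main step is to show that
\begin{equation}\label{spread}
|\chi_x-\chi_{x'}|^2\ge c\,t_{xx'}\qquad\text{for all }x\ne x'.
\end{equation}
Write $\zeta_{yz}:=(b_{xx},b_{yz})$. Since
$(b_{xx},\eta_y)=1_x(y)/\mu_x-1$, the definition of $\kappa$ gives
\begin{equation}\label{chi}
\alpha_{xx}(\chi_x,F)=\sum_{y,z}\nu_{yz}(\eta_y+b_{yz},F)\zeta_{yz}^2
+2\sum_zP_{xz}F(z)\zeta_{xz}.
\end{equation}
Let $P^*$ be the time reversal of $P$, and let $F^*$ solve
$(I-P^*)F^*=(I-P)F$. Then
\begin{align*}
(\eta_y,F)&=\langle F,(I-P)\eta_y\rangle_\mu
+\langle(I-P)F,\eta_y\rangle_\mu-\langle(I-P)F,(I-P)\eta_y\rangle_\mu\\
&=PF(y)+F^*(y)-\mu(F+F^*),
\end{align*}
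so that $(\eta_y+b_{yz},F)=F^*(y)+F(z)-\mu(F+F^*)$.

Take $F=\eta_x-\eta_{x'}$, and put $t:=t_{xx'}$. Away from $x$ and $x'$, the
functions $F$ and $F^*$ are harmonic for $P$ and $P^*$ respectively, and
\[
F^*(x)-F^*(x')=\langle F^*,(I-P)F\rangle_\mu=\EE(F)=t=F(x)-F(x').
\]
Thus, modulo constants, $F=tp$ and $F^*=tp^*$, where
$p(y):=\pr_y(\tau_x<\tau_{x'})$ and $p^*$ is its analogue for $P^*$.
Equation~\eqref{chi} becomes $(\chi_x,F)=t\{J-\mu(p+p^*)\}$, with
\[
\alpha_{xx}J:=\sum_{y,z}\nu_{yz}(p^*(y)+p(z))\zeta_{yz}^2
+2\sum_zP_{xz}p(z)\zeta_{xz}.
\]
To bound $J$ from below, we keep only the terms with $y=x$ or $z=x$; the
others are non-negative. Put $s:=s_x$, $r:=\mu_x\alpha_{xx}(1-s)/s$,
$d_z:=-\mu_x\zeta_{xz}$ and $k_z:=1-p(z)\in[0,1]$. Note that
$\sum_zP_{xz}d_z=0$ and $d_x=-sr/(1-s)$, so that
$\sum_{z\ne x}P_{xz}d_z=sr$.

The terms with $y=x$, together with the second sum, contribute
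\[
\sum_zP_{xz}\{(2-k_z)d_z^2+2k_zd_z\}\ge\frac{2s^2r^2}{1-s}+2sr-\frac s2
\]
to $\mu_x\alpha_{xx}J$. Here we used $k_x=0$ and, for $z\ne x$, the
inequality $(2-k)d^2+2kd\ge2d-\frac12$, which holds for all real $d$ and
$0\le k\le1$. Next, $\sum_y\nu_{yx}\zeta_{yx}=(b_{xx},1_x)=s$, of which the
term $y=x$ accounts for $sr$. Also $\sum_{y\ne x}\nu_{yx}=\mu_xs$. By the
Cauchy--Schwarz inequality, the terms with $z=x\ne y$ therefore contribute
at least $s(1-r)^2$. Adding, and dividing by $\mu_x\alpha_{xx}=sr/(1-s)$, we
arrive at
\[
J\ge(1+s)r+\frac{1-s}{2r}\ge\sqrt{2(1-s^2)}\ge\sqrt{3/2}.
\]
Exchanging $x$ and $x'$ replaces $F$, $p$ and $p^*$ by $-F$, $1-p$ and
$1-p^*$. Hence $(\chi_x-\chi_{x'},F)\ge(\sqrt6-2)t$. Since $|F|^2\le2t$,
this proves~\eqref{spread}.

Summing \eqref{spread} over $x$ and $x'$, and using~\eqref{chi-upper}, we
find a state $o$ with
\[
H_o\le C(|\kappa|^2+H/\sqrt K).
\]
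The tensor $\kappa-\kappa_o$ is the sum of $\eta_o\otimes I$ and its two
cyclic permutations. Its squared norm is $(3K+6)|\eta_o|^2$, which is at
least $3Kh_o$ by~\eqref{forms}. Lemma~\ref{sizes} thus gives
$Kh_o\le C(|\kappa|^2+H_o)$. Finally, by~\eqref{commute},
\[
H\le2(K+1)h_o+2H_o\le C(|\kappa|^2+H/\sqrt K),
\]
and the lemma follows.
\ep

\begin{theorem}\label{lower}
Let $X$ be a finite irreducible lazy chain, and let $n\ge CH$. Then
\[
c\sqrt{H/n}\le\max_{a\in E}\|\law(N\,|\,X_0=a)-\Gamma_n\|\le C\sqrt{H/n}.
\]
If $K\ge K_0$, then $\|\law(N)-\Gamma'\|\ge c\sqrt{H/n}$ for every initial
distribution, and for every discrete normal distribution $\Gamma'$ on
$\{m\in\ZZ^E:\sum m_x=n\}$, whatever its parameters.
\end{theorem}

\proof
The upper bound is Theorem~\ref{upper}. Write $\Gamma'=\Gamma_ne^\Phi$, with
$\Phi$ a polynomial of degree at most two. The Hermite polynomial of degree
three in~\eqref{Psi} is orthogonal to all such polynomials, so that
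$\|(\Psi-\Phi)(G)\|_2^2\ge|\kappa|^2/(6n)$. For $K\ge K_0$, the lower bounds
now follow from~\eqref{edgeworth} and Lemmas \ref{distance}
and~\ref{skew}.

For $K<K_0$, write $u_a$ for the vector $u$ when $X_0=a$. Then
$|u_x-u_y|^2=R_{xy}$. Testing with $F=\eta_x-\eta_y$ shows that
$R_{xy}\ge t_{xy}/2$. Hence
$\max_a|u_a|^2\ge\frac18\max t_{xy}\ge H/(8K_0)$, and it suffices to
use~\eqref{Psinorm} and Lemma~\ref{distance} with $\Phi=0$.
\ep

Thus, for any lazy chain and any $\delta\le c$, the time from which the
error stays below $\delta$, whatever the starting state, lies between
$cH/\delta^2$ and $CH/\delta^2$. In continuous time, no condition other than
irreducibility is needed.

\begin{corollary}\label{continuous}
Let $L$ be the vector of the times that an irreducible Markov jump process
on $E$ spends in its states during $[0,t]$, and define $\mu$, $\Sigma$ and
$H$ in continuous time. Then, for every initial distribution,
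\[
\|\law(L)-{\cal N}(t\mu,t\Sigma)\|\le C\sqrt{H/t}.
\]
If $K\ge K_0$ and $t\ge CH$, this distance is also at least $c\sqrt{H/t}$.
\end{corollary}

\proof
We may assume that $t\ge CH$. If ${\cal A}$ is the generator, apply
Theorem~\ref{upper} to $P=I+t{\cal A}/n$. This chain is lazy for large $n$,
and its mean hitting times are exactly $n/t$ times those of the process. As
$n\to\infty$, $tN/n$ converges in distribution to $L$, and its limiting
covariance $t^2n^{-1}\Sigma$, computed for $P$, converges to that of
${\cal N}:={\cal N}(t\mu,t\Sigma)$, which has rank $K$.

By~\eqref{Psinorm}, the polynomials $\Psi$, written in terms of $tm/n$,
converge along a subsequence to a cubic polynomial $\Psi_\infty$. Its norm
in $L^2({\cal N})$ is at most $C\sqrt{H/t}$, and by Lemma~\ref{skew} it is
at least $c\sqrt{H/t}$ if $K\ge K_0$. The total variation norm is lower
semicontinuous under weak convergence, so \eqref{edgeworth} yields
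$\|\law(L)-{\cal N}(1+\Psi_\infty)\|\le CH/t$. Both claims follow from the
equivalence of the $L^1$ and $L^2$ norms of $\Psi_\infty$.
\ep

Barbour \& Lindvall~(2006) study sums $W=\sum Y_k$, where the $Y_k$ are
conditionally independent given $X$, and the law of $Y_k$ is determined by
$X_k$. The conditional law of such a sum depends on $X$ only through $N$.
So Theorem~\ref{upper} allows $N$ to be replaced by a discrete normal vector
at a cost of $C\e$, for all choices of the conditional laws at once, and
without moment assumptions. It also gives translated Poisson approximation
with an absolute constant. Here $\TP(a,s^2)$ is the Poisson distribution
with mean $a-\lfloor a-s^2\rfloor$, shifted by $\lfloor a-s^2\rfloor$.

\begin{corollary}\label{TP}
Suppose that $\beta<\infty$, and let the range of $\varphi:E\to\ZZ$ be an
interval of at least two integers. Put $W:=\sum_{k<n}\varphi(X_k)$ and
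$s^2:=n\varphi^T\Sigma\varphi$. Then
\[
\|\law(W)-\TP(n\mu(\varphi),s^2)\|\le C\sqrt{(1+\beta)H/n}.
\]
\end{corollary}

\proof
Assume that $\e\le c$, and choose states $x_j$ with $\varphi(x_j)=j$. The
lattice of integer vectors $U$ with $\sum U_x=\sum\varphi(x)U_x=0$ has a
basis made up of the differences $1_x-1_y$ of successive states in each
level set of $\varphi$, and the second differences
$1_{x_{j-1}}-2\cdot1_{x_j}+1_{x_{j+1}}$. Its cell has $\max|U_x|\le3$.
By~\eqref{fine}, each section $\{\sum\varphi(x)m_x=k\}$ of $\Lambda$ is
therefore $C\e$-fine in its own hyperplane.

Successive hyperplanes are at distance $1/s$, and are joined by the image of
$1_{x_{j+1}}-1_{x_j}$, so that $1/s\le C\e$. Jensen's inequality within a
section, as in~\eqref{cells}, bounds its $\Gamma_n$-probability by
$e^{C\e^2}\gamma(k)$, where $\gamma$ is the density of
${\cal N}(n\mu(\varphi),s^2)$. By Stirling's formula,
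$\sum_k|\gamma(k)-\TP(n\mu(\varphi),s^2)\{k\}|\le C/s$. Now apply
Theorem~\ref{upper}.
\ep

Corollary~\ref{TP} is uniform in $\varphi$, but for one particular sum it
need not be sharp. For instance, Golowich~(2023) and Chiclana \&
Peres~(2024) treat the number of visits to one set by a walk on an expander,
with errors that do not grow with the number of states. Earlier results for
the whole vector are of a different kind from ours. Herv\'e \& Ledoux~(2013)
give a local limit theorem in the supremum norm for the local times of a
fixed jump process, and Pemmasani~(2026) obtains local laws for rarely
switching chains built from a fixed generator. De Bernardini, Gallesco \&
Popov~(2018) compare the counts in total variation with those of an
independent sample. We know of no earlier result that determines the order
of the error in the normal approximation uniformly over a general class of
chains.

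The quantity $H$ is often easy to evaluate. For independent trials,
$\beta=1$ and $H=\sum(1/\mu_x-1)$, which recovers the multinomial bound. For
a reversible chain with uniform $\mu$ and non-trivial eigenvalues
$\lambda_1,\ldots,\lambda_K$, we have $H=(K+1)\sum_j(1-\lambda_j)^{-1}$. So
the counts of a lazy simple random walk on $v$ vertices settle to normality
at a time of order $v^2$ on a regular expander or on a torus of fixed
dimension at least three, $v^2\log v$ on a two-dimensional torus, and $v^3$
on a cycle. A fixed drift reduces the last of these to $v^2$. Each of these
times is of much larger order than the cover time.

Two of the qualifications in our theorems are unavoidable. Take $K=1$ and
$P_{01}=P_{10}=s\in(0,1)$. Then $H=1/s$, $\beta=s/(1-s)$ and, by symmetry,
$\kappa=0$. From a fixed starting state, $|u|^2=(1+\beta)H/4$, so that the
error is of exact order $\e$ when $\e$ is small. Letting $s$ approach $1$
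shows that the factor $1+\beta$ cannot be omitted from~\eqref{intro-upper}.
From equilibrium, on the other hand, $\Psi=0$ and the error is $O(\e^2)$.
Thus \eqref{intro-lower} cannot hold for every initial distribution without
some restriction on $K$.

We have not proved a lower bound for $n$ smaller than a constant multiple of
$H$. Nor have we determined the order of $|\kappa|$ for general discrete
time chains that are not lazy. For these, \eqref{edgeworth} still gives the
error as $\ex|\Psi(G)|$, up to a remainder of order $(1+\beta)H/n$.

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Barbour, A.\,D. \& Lindvall, T. (2006). Translated Poisson approximation for
Markov chains. \emph{J. Theoret. Probab.} {\bf19}, 609--630. arXiv:0810.0599.

Barbour, A.\,D., Luczak, M.\,J. \& Xia, A. (2018). Multivariate
approximation in total variation, II: discrete normal approximation.
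\emph{Ann. Probab.} {\bf46}, 1405--1440.

Barbour, A.\,D. \& Xia, A. (2019). Multivariate approximation in total
variation using local dependence. \emph{Electron. J. Probab.} {\bf24}.
arXiv:1807.06715.

de Bernardini, D.\,F., Gallesco, C. \& Popov, S. (2018). On uniform
closeness of local times of Markov chains and i.i.d.\ sequences.
\emph{Stochastic Process. Appl.} {\bf128}. arXiv:1610.02532.

Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.

Brydges, D., van der Hofstad, R. \& K\"onig, W. (2007). Joint density for
the local times of continuous-time Markov chains. \emph{Ann. Probab.}
{\bf35}, 1307--1332.

Burkholder, D.\,L. (1973). Distribution function inequalities for
martingales. \emph{Ann. Probab.} {\bf1}, 19--42.

Carter, A.\,V. (2002). Deficiency distance between multinomial and
multivariate normal experiments. \emph{Ann. Statist.} {\bf30}, 708--730.

Chiclana, R. \& Peres, Y. (2024). A local central limit theorem for random
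walks on expander graphs. \emph{Electron. J. Probab.} {\bf29}.
arXiv:2212.00958.

Golowich, L. (2023). A new Berry--Esseen theorem for expander walks.
\emph{Proc. 55th ACM Symposium on Theory of Computing}. arXiv:2212.08134.

Herv\'e, L. \& Ledoux, J. (2013). A local limit theorem for densities of the
additive component of a finite Markov additive process.
\emph{Statist. Probab. Lett.} {\bf83}. arXiv:1306.5353.

Huang, R., Kious, D., Sidoravicius, V. \& Tarr\`es, P. (2018). Explicit
formula for the density of local times of Markov jump processes.
\emph{Electron. Commun. Probab.} {\bf23}. arXiv:1803.06930.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University
Press.

Kolmogorov, A.\,N. (1949). A local limit theorem for classical Markov
chains. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} {\bf13}, 281--300.

Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American
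Mathematical Society.

Lyons, R. \& Peres, Y. (2016). \emph{Probability on Trees and Networks}.
Cambridge University Press.

Ouimet, F. (2021). A precise local limit theorem for the multinomial
distribution and some applications. \emph{J. Statist. Plann. Inference}
{\bf215}, 218--233.

Pemmasani, A. (2026). Occupation counts of rarely switching Markov chains:
stratified local laws, support selection and the boundary layer.
arXiv:2610.09258.

Whittle, P. (1955). Some distribution and moment formulae for the Markov
chain. \emph{J. Roy. Statist. Soc. B} {\bf17}, 235--242.

\endgroup
\end{document}
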